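\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\g{\mathfrak g}
\newcommand\id{\mathrm{id}}
\newcommand\const{\mathrm{const}}

\title{Integrable cases of the $N$-body problem\\
constrained to plane algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ gravitating point masses, each sliding along its own real
algebraic curve in a plane. The curves are distinct but otherwise arbitrary,
and so are the masses. We prove that the system is meromorphically Liouville
integrable in exactly three cases: two masses on parallel lines, two masses on
concentric circles, and two equal masses on perpendicular lines. In particular
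it is never integrable for $n\geq3$. This answers a question of Szumi\'nski and
Przybylska about masses on parallel lines, and settles all their planar models
with distinct curves. The proof needs no particular solution.
\end{abstract}

\noindent{\small Key words: $n$-body problem; holonomic constraints;
non-integrability; Melnikov integrals; complex collisions; algebraic curves.}

\section{Introduction}

Thread several point masses on fixed wires and let them attract each other by
Newton's law. Two masses on parallel lines, or on concentric circles, retain a
continuous symmetry, so their motion is integrable. Two equal masses on
perpendicular lines reproduce the Kepler problem. If these two masses differ,
one obtains Gutzwiller's anisotropic Kepler problem, which is not integrable
\cite{Gutzwiller,Arribas}. It is natural to ask whether some other choice of
wires and masses restores integrability.

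Such systems were examined by Szumi\'nski and Przybylska \cite{SP}. Their main
theorem lists the integrable cases of two masses on intersecting lines. They
also stated non-integrability for two unequal masses on an ellipse and its
major axis. For two masses on two conics, and for three masses on parallel
lines or concentric circles, they gave numerical evidence of chaos, and they
posed the case of parallel lines as an open question. We know of no later proof
for these models. The unconstrained problem is better understood, see
\cite{Combot,MPC}. The proofs there, and in \cite{SP}, apply the Morales--Ramis
theory \cite{Morales} along explicit solutions, and general wires provide no
such solutions.

Let $C_1,\dots,C_n$ be irreducible real algebraic plane curves, each with
infinitely many real points. In the coordinates $z=x+iy$, $w=x-iy$ the arc
length satisfies $ds^2=dz\,dw$. If the mass $m_i>0$ is at the point
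$(z_i,w_i)\in C_i$ with arc length $s_i$, the Hamiltonian is
\begin{equation}\label{eq:H}
H=T+V=\sum_i\frac{p_i^2}{2m_i}-\sum_{i<j}\frac{Gm_im_j}{r_{ij}},\qquad
r_{ij}^2=Q_{ij}=(z_i-z_j)(w_i-w_j).
\end{equation}
As in \cite{SP,CombotAlg}, the distances $r_{ij}$ are treated as additional
variables. More precisely, remove from the complex curve $C_i$ a finite set
containing its singular points and the points where $dz\,dw=0$. Let $Y_i$ be
the universal cover of what remains, so that $s_i$ is a local coordinate
everywhere on $Y_i$. A point of the \emph{phase space} consists of positions in
$Y_1\times\dots\times Y_n$, momenta $p\in\mathbb C^n$, and non-zero roots
$r_{ij}$ of $Q_{ij}$. We call the system \emph{integrable} if it has $n$
functionally independent commuting first integrals meromorphic on this space.
This class contains the integrals meromorphic in Cartesian coordinates, angles,
arc lengths, momenta and distances.

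\begin{theorem}\label{thm:main}
Let $n\geq2$ and let the curves $C_1,\dots,C_n$ be pairwise distinct. The
system \eqref{eq:H} is integrable if and only if $n=2$ and one of the following
holds:
\begin{itemize}
\item $C_1$ and $C_2$ are parallel lines;
\item $C_1$ and $C_2$ are concentric circles;
\item $C_1$ and $C_2$ are perpendicular lines and $m_1=m_2$.
\end{itemize}
\end{theorem}

With suitable orientations and origins, the additional integrals are
$p_1+p_2$, $\varrho_1p_1+\varrho_2p_2$ (where $\varrho_i$ are the radii) and
$s_1p_2-s_2p_1$, respectively. The proof applies unchanged if the coefficients
$Gm_im_j$ are replaced by any non-zero constants, so it also covers electric
charges.

At high energy the system is a perturbation of free motion. We follow it along
loops in complex time that encircle complex collisions $Q_{ij}=0$, and study
the Poisson brackets of the resulting Melnikov integrals. Such contour
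integrals go back to Ziglin \cite{Ziglin}. They were used by Yagasaki
\cite{Yagasaki} to exclude integrals that depend meromorphically on the small
parameter. We cannot assume this, since our integrals may have essential
singularities at infinite momenta. We use instead the commutator argument of
Zassenhaus and Ghys \cite{Ghys}, see also \cite{Ribon}, and claim no novelty
for that principle. For two masses it leads to a differential equation along
the collision curve, whose local branches we then examine. This last strategy
is familiar from the theory of integrable billiards \cite{BM}.

The next section applies the theorem to the models of \cite{SP}. The proof is
given in the Appendix.

\section{Integrability analysis of particular models}

We keep the numbering of the models used in \cite{SP}.

\subsection*{Model 3: Two masses on intersecting lines}

Here $r^2=s_1^2+s_2^2-2s_1s_2\cos\phi$ with $0<\phi<\pi$. By
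Theorem~\ref{thm:main} the system is integrable only for $\phi=\pi/2$ and
$m_1=m_2$. This is the result of \cite{SP}, which our proof does not use.

\subsection*{Models 4 and 8: Masses on parallel lines or concentric circles}

In relative displacements or relative angles the first coordinate is cyclic.
Fixing its momentum $p_1=c$ gives a Hamiltonian $H_c$ with $n-1$ degrees of
freedom.

\begin{corollary}
For $n\geq3$ masses on distinct parallel lines or distinct concentric circles,
$H_c$ is not integrable for any masses, distances, radii or value of $c$. For
$n=3$ it has no meromorphic first integral independent of $H_c$.
\end{corollary}

\begin{proof}
Passing to a uniformly moving or rotating frame gives
$H_c(q,p)=H_0(q,p-cb)+\const\cdot c^2$ with a constant vector $b$. Suppose that
$F_2,\dots,F_n$ are independent commuting integrals of $H_c$. Then $p_1$ and
the functions $F_k(q,p-(p_1-c)b)$ make the full system integrable, contrary to
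Theorem~\ref{thm:main}.
\end{proof}

\subsection*{Models 5, 6 and 7: Two masses on a conic and a line, or on two conics}

For two degrees of freedom, Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Two masses on a non-degenerate conic and a line have no meromorphic first
integral independent of $H$, whatever the masses and the position of the line.
The same holds for two distinct non-degenerate conics, unless they are
concentric circles.
\end{corollary}

\subsection*{A model outside the plane}

The list in Theorem~\ref{thm:main} is specific to the plane. Put $m_1$ on the
astroid $(\cos^3\phi,\sin^3\phi,0)$, with arc length $s_1=-\frac34\cos2\phi$,
and put $m_2$ on the third coordinate axis. Then
$r^2=\frac14+\frac43s_1^2+s_2^2$. For $3m_1=4m_2$ the potential depends only on
$m_1s_1^2+m_2s_2^2$, so $s_1\dot s_2-s_2\dot s_1$ is conserved. We do not
classify space curves here, nor systems in which several masses share one
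curve.

\appendix
\section*{Appendix: Proof of Theorem~\ref{thm:main}}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

\emph{Throughout the Appendix we assume that the system is integrable.} Put
$v_i=p_i/m_i$. Scalar products, squares $|\cdot|^2$ and gradients refer to the
complex bilinear form $\sum m_i\,ds_i^2$. The letters $c,c',c_\pm$ denote
non-zero constants, which may change from line to line.

\subsection{A necessary condition}

Rescaling the momenta shows that $H_\varepsilon=T+\varepsilon V$ is integrable
for every $\varepsilon\neq0$. Fix a base point $(s,v)$ in the phase space. Let
$\gamma$ be a loop in the complex $t$-plane, starting at $0$, along which the
free motion $s+vt$ stays in the phase space and returns to the base point. The
flow of $H_\varepsilon$ along $\gamma$ is a symplectic map $\Phi$. It is
holomorphic near the base point and near $\varepsilon=0$, and it preserves all
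first integrals of $H_\varepsilon$. With $V_t=V(s+vt)$, two Picard iterations
give
\[
f\circ\Phi=f+\varepsilon\{f,M_1\}
+\varepsilon^2\bigl(\tfrac12\{\{f,M_1\},M_1\}+\{f,M_2\}\bigr)+O(\varepsilon^3),
\]
\[
M_1=\oint_\gamma V_t\,dt,\qquad
M_2=\frac12\oint_\gamma dt\int_0^t\{V_t,V_{t'}\}\,dt'.
\]
Here $\{V_t,V_{t'}\}=(t'-t)\nabla V_t\cdot\nabla V_{t'}$. If $M_1\equiv0$, its
derivatives $\oint\nabla V_t\,dt$ and $\oint t\nabla V_t\,dt$ vanish, and
integration by parts gives
\begin{equation}\label{eq:M2}
M_2=\frac12\oint_\gamma|I|^2dt,
\end{equation}
where $I$ is any primitive of $\nabla V_t$ with respect to $t$.

Let $\g$ be the Lie algebra of germs generated by all the functions $M_1$, and
by the functions $M_2$ of loops with $M_1\equiv0$. Its elements are constant
along the free motion.

\begin{lemma}\label{lem:crit}
Let $W_0\subset\g$ be a finite-dimensional subspace, and let $W_{k+1}$ be
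spanned by the brackets of elements of $W_k$. Then $W_k=0$ for some $k$.
\end{lemma}

\begin{proof}
Let $f=\id+f_1$ and $g=\id+g_1$ be holomorphic on a ball of radius $\varrho$,
with $|f_1|,|g_1|\leq\delta$. Put $[f,g]=(g\circ f)^{-1}\circ f\circ g$. We have
\[
f\circ g-g\circ f=(f_1\circ g-f_1)-(g_1\circ f-g_1).
\]
By Cauchy's inequalities there is a constant $C$ such that, for
$\delta\leq\tau/C$, the map $[f,g]$ is defined on the ball of radius
$\varrho-\tau$ and differs from $\id$ by at most $C\delta^2/\tau$ (this is the
estimate of \cite{Ghys}). The same identity shows the following. If $f$ and $g$
have leading terms $\varepsilon^aX_A$ and $\varepsilon^bX_B$, with $a,b\geq1$,
then $[f,g]=\id\pm\varepsilon^{a+b}X_{\{A,B\}}+O(\varepsilon^{a+b+1})$.

Hence there is a finite set $\mathcal S_0$ of iterated commutators of maps
$\Phi$ whose leading Hamiltonians span a space containing $W_0$. Let
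$\mathcal S_{k+1}$ consist of the commutators of elements of $\mathcal S_k$,
and use $\tau_k=2^{-k-2}\varrho$ at step $k$. The ratios
$\eta_k=\delta_k/\tau_k$ satisfy $\eta_{k+1}\leq2C\eta_k^2$. So for
$|\varepsilon|<\varepsilon_0$ all these maps are defined on the ball of radius
$\varrho/2$, are holomorphic in $\varepsilon$, and tend to $\id$ as
$k\to\infty$.

Fix such an $\varepsilon\neq0$. Near a generic point of the ball, complete the
commuting integrals $F$ of $H_\varepsilon$ to canonical coordinates
$(F,\vartheta)$. A symplectic map that preserves $F$ also preserves the fields
$\partial/\partial\vartheta_i$. If it is close enough to $\id$, it therefore
has the form $(F,\vartheta+\beta(F))$, and such maps commute. Thus
$\mathcal S_k=\{\id\}$ for some $k=k(\varepsilon)$. One value of $k$ occurs for
uncountably many $\varepsilon$, and then it works for all $\varepsilon$ by
analyticity. The leading terms show that $W_k$ consists of constants, so
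$W_{k+1}=0$.
\end{proof}

The conclusion of the lemma persists under analytic continuation of $W_0$. We
shall use it in three forms. For $n=2$ we write
$(\sqrt{m_1}v_1,\sqrt{m_2}v_2)=|v|(\cos\varphi,\sin\varphi)$ and
$\ell=\sqrt{m_1m_2}\,(s_1v_2-s_2v_1)$. Elements of $\g$ are then functions of
$\ell,\varphi,|v|$. Here $\{\varphi,\ell\}=1$ and $|v|$ commutes with both, so
we may put $|v|=1$.

\begin{lemma}\label{lem:tests}
Let $\xi$ be holomorphic, with $d\xi\neq0$, near a point where $\xi=0$.
\begin{enumerate}
\item[(i)] If $\xi\alpha_1,\xi\alpha_2,\xi\alpha_3\in\g$ with $\alpha_j$
holomorphic, then the $\alpha_j$ are linearly dependent on each trajectory of
$X_\xi$ in $\{\xi=0\}$.
\item[(ii)] Let $n=2$ and $a<0$. If $\g$ contains three elements
$\ell^a(\alpha_j(\varphi)+o(1))$, given by convergent Puiseux series at
$\ell=\infty$, then the $\alpha_j$ are linearly dependent.
\item[(iii)] Suppose that $\g$ contains a holomorphic non-vanishing function
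$\sigma$, and a function $c\,\sigma\{\sigma,\xi\}/\xi+\text{holomorphic}$. Then
$\{\sigma,\xi\}=0$ on $\{\xi=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identity
\[
\{\xi^a\alpha,\xi^b\beta\}
=\xi^{a+b-1}\bigl(a\alpha\{\xi,\beta\}-b\beta\{\xi,\alpha\}\bigr)
+\xi^{a+b}\{\alpha,\beta\}.
\]
In (i), and in (ii) with $\xi=\ell$, the three pairwise brackets are again of
the stated form, with exponent $2a-1$ (where $a=1$ in (i)). Their leading
coefficients are non-zero multiples of the Wronskians of the $\alpha_j$. The
three Wronskians of three independent functions are independent, because every
element of $\Lambda^2\mathbb C^3$ is decomposable. So independence of the
$\alpha_j$ would give $W_k\neq0$ for all $k$.

If (iii) fails, move to a point where $\{\sigma,\xi\}\neq0$ and divide $\xi$ by
this bracket. Then $\{\sigma,\xi\}=1$ on $\{\xi=0\}$. Repeated brackets with
$\sigma$ give elements $A_j=\xi^{-j}(\sigma+O(\xi))$ for all $j\geq1$. The
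bracket of two functions of this form, with orders $i\neq j$, is a non-zero
multiple of one with order $i+j+1$. Three distinct orders thus produce three
distinct orders, and again $W_k\neq0$ for all $k$.
\end{proof}

\subsection{Integrals attached to collisions}

By a \emph{collision} we mean an end point $t_a$ of a path of the free motion
at which exactly one function $Q=Q_{ij}$ vanishes, with $\dot Q\neq0$. The time
$t_a$ is holomorphic in $(s,v)$. Let $J_a$ be the primitive of
$\nabla(Q^{-1/2})$ that changes sign around $t_a$. Then
\begin{equation}\label{eq:J}
J_a=Q^{-1/2}\bigl(\nabla Q/\dot Q+O(t-t_a)\bigr).
\end{equation}

\begin{lemma}\label{lem:elements}
The algebra $\g$ contains the functions
\[
N_a=\frac{|\nabla Q|^2}{\dot Q^3}\bigg|_{t=t_a},\qquad
M_{ab}=\int_{t_a}^{t_b}\frac{dt}{\sqrt Q},\qquad
E_{ab}=\int_{t_a}^{t_b}J_a\cdot J_b\,dt .
\]
In $M_{ab}$ the two collisions belong to the same pair of masses, and in
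$E_{ab}$ to different pairs. The integrals may be taken along any path of the
free motion.
\end{lemma}

\begin{proof}
Let $\lambda_a$ be the loop that goes towards $t_a$, encircles it once and
returns. It restores all positions in the $Y_i$ and changes the sign of one
distance. For $\lambda_a^2$ we have $M_1\equiv0$ and
$I=cJ_a+\text{holomorphic}$, so \eqref{eq:M2} and \eqref{eq:J} give
$M_2=c'N_a$. For two collisions of the same pair, the loop $\lambda_a\lambda_b$
has $M_1=cM_{ab}$.

For different pairs take $\lambda_a\lambda_b\lambda_a^{-1}\lambda_b^{-1}$. In a
thin strip around the path, $I=cJ_a+c'J_b+\text{holomorphic}$. A form that is
meromorphic in the strip, or is branched at only one of the two points, has
zero integral over this commutator. Hence $M_1\equiv0$, and only the term
$J_a\cdot J_b$ contributes to \eqref{eq:M2}. Its integral is $\pm4E_{ab}$.
\end{proof}

\subsection{Sheets of the curves}

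On each curve $w$ is an algebraic function of $z$. We call its branches
\emph{sheets}, and we call points of the normalisation \emph{places}. Every
curve is invariant under $(z,w)\mapsto(\bar w,\bar z)$. A curve with only one
sheet therefore has degree one in both $z$ and $w$, so it is a line or a
circle. An irreducible curve invariant under a non-zero translation is a line
parallel to it. Hence two different sheets of a curve never differ by a
constant.

Put $\theta_i=dz_i/ds_i$, so that $dw_i/ds_i=1/\theta_i$. A sheet $S$ of $C_1$
and a sheet $R$ of $C_2$ define a branch of the set $z_1=z_2$, on which
$Q=Q_{12}$ vanishes. Put
\[
D=S-R\not\equiv0,\qquad u=S'/R'=\theta_2^2/\theta_1^2 .
\]
On this branch
\begin{equation}\label{eq:grad}
\partial_{s_1}Q=D\theta_1,\qquad \partial_{s_2}Q=-D\theta_2,\qquad
|\nabla Q|^2=D^2\,\frac{m_1S'+m_2R'}{m_1m_2S'R'} .
\end{equation}

\begin{lemma}\label{lem:iso}
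If $m_1S'+m_2R'\equiv0$ for all pairs of sheets, then $C_1$ and $C_2$ are
perpendicular lines and $m_1=m_2$.
\end{lemma}

\begin{proof}
Two sheets of one curve would differ by a constant, so both curves are lines or
circles. For a circle $S'=-\varrho^2/(z-z_0)^2$ with $\varrho^2>0$, and for a
line $S'$ is a constant of modulus one. The identity is thus possible only for
two lines with $m_1=m_2$ and $R'=-S'$.
\end{proof}

\subsection{Three or more masses}

Let $n\geq3$. Three lines in a plane cannot be pairwise perpendicular. By
Lemma~\ref{lem:iso} we may number the masses so that $|\nabla Q_{12}|^2\not\equiv0$
on some branch of $z_1=z_2$. Place the first two masses at a generic point of
this branch, the third so that $w_3=w_1$, and the others generically. Then
$Q_{12}=Q_{13}=0$, while
\[
Q_{23}=(z_1-z_3)(w_2-w_1)\neq0,
\]
and all other $Q_{ij}$ are non-zero as well. Call this configuration $s^*$.

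Take $v$ generic and close to $(1,0,\dots,0)$. Free motions close to $s^*+vt$
have collisions $t_a$ of $Q_{12}$ and $t_b$ of $Q_{13}$ near $t=0$. Put
$\xi=t_a-t_b$. At $(s^*,v)$ write
\[
\nu=\nabla Q_{12},\qquad \nu'=\nabla Q_{13},\qquad
\alpha=\nu\cdot v,\qquad \beta=\nu'\cdot v .
\]
The substitution $t=t_b+\xi\sin^2\vartheta$ and \eqref{eq:J} show that
$\sigma=E_{ab}$ is holomorphic across $\xi=0$, where it equals
\[
\sigma=c\,(\nu\cdot\nu')(\alpha\beta)^{-3/2}.
\]
This is non-zero, since
$\nu\cdot\nu'=\partial_{s_1}Q_{12}\,\partial_{s_1}Q_{13}/m_1$. At $(s^*,v)$ the
field $X_\xi$ is $\dot s=0$, $\dot v=\nu/\alpha-\nu'/\beta\neq0$. Therefore
\begin{equation}\label{eq:nonzero}
\{\sigma,\xi\}=-\frac32\,\sigma
\left(\frac{|\nu|^2}{\alpha^2}-\frac{|\nu'|^2}{\beta^2}\right)\neq0
\end{equation}
for generic $v$. Indeed $|\nu|^2\neq0$, and $\alpha,\beta$ are independent
linear forms in $v$.

We need one more collision $t_d$ of $Q_{13}$. For $v=(1,0,\dots,0)$ only the
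first mass moves. Lead it to a point $P\in C_1$ with $z(P)=z_3$, avoiding the
zeros of the $Q_{1j}$ on the way. At $P$ the function $Q_{13}$ has a simple
zero. The only other function that can vanish there is $Q_{12}$, when
$w(P)=w_2$. If $C_1$ has several sheets, we choose $P$ with $w(P)\neq w_2$.
Otherwise $C_1$ is a line or a circle, so $t_d\neq0$, and a small velocity
$v_2\neq0$ makes $Q_{12}(t_d)\neq0$. In both cases $t_d$ is a collision for
generic $v$ near $(1,0,\dots,0)$.

Consider $E_{ad}$. Near $t_b$ the function $J_d$ differs from $\pm J_b$ by a
vector independent of $t$, whose contribution to $E_{ad}$ is holomorphic. When
$\xi$ turns once around zero, the path of integration winds around $t_b$ and
$E_{ad}$ gains $\pm2E_{ab}$. Also $E_{ad}=O(\log|\xi|)$. Hence
\[
E_{ad}=c\,\sigma\log\xi+\text{holomorphic},\qquad
\{\sigma,E_{ad}\}=c\,\sigma\{\sigma,\xi\}/\xi+\text{holomorphic}.
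\]
Lemma~\ref{lem:tests}(iii) now contradicts \eqref{eq:nonzero}. This proves the
theorem for $n\geq3$.

\subsection{Two masses: a differential equation}

From now on $n=2$. We call a pair of sheets \emph{straight} if $u$ is constant,
and \emph{curved} otherwise.

\begin{lemma}\label{lem:ode}
For every curved pair there is a constant $K\neq0$ such that
\begin{equation}\label{eq:K}
D\,u'/u=-K(m_1S'+m_2R').
\end{equation}
\end{lemma}

\begin{proof}
At a generic point of the branch take the tangent vector
$v=(1/\theta_1,1/\theta_2)$. Along the free motion with this velocity,
\[
\dot Q=0,\qquad \ddot Q=-\frac{Du'}{2u}\neq0,\qquad
|v|^2=m_1S'+m_2R'\neq0 .
\]
So we must show that $\ddot Q/|v|^2$ is constant along the branch.

For nearby free motions, expand at the critical point $t_0$ of $Q$, with
$\tau=t-t_0$:
\[
Q=\xi+\tfrac12f_2\tau^2+\tfrac16f_3\tau^3+\dots,\qquad
|\nabla Q|^2=h_0+h_1\tau+\dots .
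\]
Here $h_0\neq0$ by \eqref{eq:grad}. There are two collisions $t_\pm$ near
$t_0$. With $\delta^2=-2\xi/f_2$, they satisfy $\tau=\pm\delta+O(\delta^2)$ and
$\dot Q=\pm f_2\delta+\frac13f_3\delta^2+O(\delta^3)$. Consequently
$\sigma=M_{+-}$ is holomorphic, $\sigma=cf_2^{-1/2}+O(\xi)$, and
\[
N_++N_-=\frac{h_0f_3/f_2-h_1}{f_2^2\,\xi}+\text{holomorphic}.
\]
At a point with $\xi=0$ and $t_0=0$, the field $X_\xi$ is $\dot s=0$,
$\dot v=-\nabla Q$. It preserves $|v|^2$ and moves $t_0$ with speed $h_0/f_2$.
Since $f_2=Q''(v,v)$ and $h_1=2Q''(v,\nabla Q)$, we get
$\{f_2,\xi\}=h_0f_3/f_2-h_1$. Thus
\[
N_++N_-=c\,\sigma\{\sigma,\xi\}/\xi+\text{holomorphic},
\]
and Lemma~\ref{lem:tests}(iii) gives $\{f_2,\xi\}=0$ on $\{\xi=0\}$. The flow
of $\xi$ moves the point of tangency along the branch with non-zero speed.
Hence $f_2/|v|^2$ is constant on the branch.
\end{proof}

Put $u_0=-m_2/m_1$, $\rho=1/(Km_2)$ and $\kappa=\rho(m_1+m_2)/m_1$. Using
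$dD=(u-1)\,dR$, we integrate \eqref{eq:K}:
\begin{equation}\label{eq:sol}
D=c\,u^\rho(u-u_0)^{-\kappa},\qquad
dR=c'u^{\rho-1}(u-u_0)^{-\kappa-1}du,\qquad dS=u\,dR .
\end{equation}
The number $\rho$ is rational because $D$ and $u$ are algebraic. We record
three consequences for a curved pair.

\begin{enumerate}
\item[(a)] Where $u$ tends to a value other than $0,u_0,\infty$, both $S$ and
$R$ are finite, and $S$ is a holomorphic function of $R$.
\item[(b)] Where $u\to u_0$, either $\rho>0$ and $S,R\to\infty$, or $\rho<0$,
both sheets are finite and $D\to0$.
\item[(c)] If $m_1=m_2$, then $u_0=-1$ and $\kappa=2\rho$. Moreover $\rho$ is
either a positive integer or equal to $-k/2$ with $k$ odd and positive.
\end{enumerate}
To see (c), put $X=(u-1)/(u+1)$. Then $S+R=c\int(1-X^2)^{\rho-1}dX$ must be
algebraic in $X$. By Chebyshev's theorem on binomial integrals
\cite{Chebyshev}, this integral is elementary only if $2\rho$ is an integer.
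For an integer $\rho\leq0$ it contains a logarithm, and for
$\rho=\frac12,\frac32,\dots$ an arcsine.

\subsection{Two masses: transcendental arc length}

Suppose that $s_1$ is not an algebraic function of $z_1$. Then $ds_1$ has a
period $L\neq0$ on the Riemann surface of $z_1,w_1,\theta_1$. Fix a pair of
sheets. On the corresponding branch regard
\begin{equation}\label{eq:g}
g=\frac{|\nabla Q|^2}{(\partial_{s_1}Q)^3}
=\frac{m_1u+m_2}{m_1m_2D\theta_1}
\end{equation}
as a function of $s_2$.

\begin{lemma}\label{lem:poly}
The function $g$ is a polynomial in $s_2$ of degree at most two.
\end{lemma}

\begin{proof}
Take a base point with $v=(1,0)$ near a generic point of the branch. The nearby
collision gives $N=v_1^{-3}g(s_2)+O(v_2)\in\g$. If the first mass runs $k$
times around the period loop before colliding, we obtain the same function with
$s_1$ replaced by $s_1-kL$. These functions, for $k\geq0$, generate a
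subalgebra $\mathfrak h\subset\g$ that is invariant under
\[
\Delta A=A(s_1-L,s_2,v)-A(s_1,s_2,v)=A(s_1,s_2+Lv_2/v_1,v)-A(s_1,s_2,v).
\]
Let $\mathcal A$ be the set of functions $f(s_2)$ such that $\mathfrak h$
contains an element $A_f=v_1^{-j}f+O(v_2)$ for some $j$. Then
\[
\Delta A_f=Lv_1^{-j-1}v_2f'+O(v_2^2).
\]
By Lemma~\ref{lem:tests}(i) with $\xi=v_2$, the derivatives of the elements of
$\mathcal A$ span a space of dimension at most two. The bracket
$\{A_f,\Delta A_h\}$ shows that $f'h'\in\mathcal A$ whenever
$f,h\in\mathcal A$.

Put $\alpha=g'$ and $\beta=g''$. Then $g$, $\alpha^2$, $\alpha^2\beta$ and
$\alpha^2\beta^2$ lie in $\mathcal A$. Suppose that $\beta$ is not constant.
The derivatives of the first two functions span the space of all
$\alpha(k_0+k_1\beta)$. Since $(\alpha^2\beta)'$ lies in this space,
$\alpha\beta'=k_0+k_1\beta-2\beta^2$ for some constants $k_0,k_1$. But then
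\[
(\alpha^2\beta^2)'=2\alpha\beta(k_0+k_1\beta-\beta^2)
\]
does not lie in it. Hence $\beta$ is constant.
\end{proof}

On the branch put $\mu=ds_1/ds_2=\theta_2/\theta_1$, so that $u=\mu^2$. If the
pair is curved, then \eqref{eq:K}, \eqref{eq:g} and $dR=ds_2/\theta_2$ give
$g=c\,d\mu/ds_2$. So $\mu$ and $s_1$ are non-constant polynomials in $s_2$.
Since $\mu$ is algebraic in $z$, so is $s_2$, and then so is $s_1$. This
contradicts our assumption, so every pair is straight.

It follows that $s_2=s_1/\mu+\const$ is transcendental. As $g$ is algebraic in
$z$ and polynomial in $s_2$, it is constant. The curve $C_1$ is not a line, so
Lemma~\ref{lem:iso} provides a pair with $g\neq0$. For this pair
$D=c/\theta_1$, while $D'=(1-1/u)\theta_1^{-2}$. Hence $d\theta_1/dz$ is
constant, and it is non-zero because $C_1$ is not a line. Therefore
\[
\theta_1=c\,(z-z_0),\qquad \theta_2=\mu c\,(z-z_0).
\]
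Since $|\theta_i|=1$ at real points, both curves are circles with centre $z_0$.

\subsection{Two masses: algebraic arc lengths}

It remains to treat the case where both arc lengths are algebraic. The real
places of a curve form a union of circles. Suppose that one of these circles
contains neither a place at infinity nor a place of even multiplicity. Then
$ds$ continues analytically along it with constant sign, and its length is a
non-zero period. So each of our curves has a real place of one of these two
kinds. We first exclude the second kind.

\begin{lemma}\label{lem:cusp}
Neither curve has a finite real place of even multiplicity.
\end{lemma}

\begin{proof}
Suppose that $C_1$ has one. After a Euclidean motion it is given by $z=\tau^j$,
$w=\tau^j+O(\tau^{j+1})$ with $j$ even. The values $\pm\tau$ give two different
sheets $S,\tilde S\sim z$, and
\begin{equation}\label{eq:even}
\tilde S-S\sim c\,z^f,\qquad\text{where $f>1$ has an even denominator.}
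\end{equation}
Let $R=R_0+bz^e+\dots$, with $b\neq0$ and $e\neq0$, be any sheet of $C_2$ at
$z=0$. We compare the pairs $(S,R)$ and $(\tilde S,R)$.

Suppose that $e\neq1$. Then $u$ tends to $0$ or $\infty$, so both pairs are
curved. The functions $D$, $u$, $u'/u$ and $m_1S'+m_2R'$ have the same leading
terms for the two pairs. Hence the constants in \eqref{eq:K} and \eqref{eq:sol}
agree. Since $S,\tilde S\to0$, both pairs are described by the same functions
$S(u)$ and $R(u)$. Now $R(u)=R(\tilde u)$, $\tilde u/u\to1$, and $dR/du$ is
asymptotic to a constant times a power of $u$. This forces $\tilde u=u$, so
$\tilde S=S$, which is false.

Thus $e=1$ and $u\to1/b$. By \eqref{eq:even}, $S$ and $\tilde S$ cannot both be
holomorphic functions of $R$. By (a) and (b), one of the pairs is curved, with
$1/b=u_0$ and $R_0=0$. So \emph{every} sheet of $C_2$ at $z=0$ satisfies
$R\sim z/u_0$. The conjugate of such a place also passes through the origin,
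with slope $u_0$. Hence $u_0^2=1$, that is, $m_1=m_2$.

For a curved pair we now have $\rho=-k/2$ with $k$ odd, by (b) and (c). By
\eqref{eq:sol}, both of its sheets are holomorphic in $u+1$ and vanish to order
$k$. So $S$ and $\tilde S$ are Puiseux series in $R$ with odd denominators; for
a straight pair this is obvious. This contradicts \eqref{eq:even}.
\end{proof}

Hence both curves have real places at infinity. At such a place $w/z$ tends to
a number of modulus one, which we call the \emph{slope}.

\begin{lemma}\label{lem:inf}
Let $C_1$ and $C_2$ have places at infinity, real or not, at which $w/z$ tends
to $a$ and $b$, where $|a|=|b|=1$ and $a\neq b$. Then $m_1=m_2$, $b=-a$, and
$S+R$ is constant for all sheets $S,R$ at these places.
\end{lemma}

\begin{proof}
Since $s_i$ is algebraic, $z_i$ and $w_i$ are convergent Puiseux series in
$1/s_i$. Their leading terms give $Q=L_+(s)L_-(s)+\dots$ with independent
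linear forms
\[
L_\pm(s)=a^{\mp1/2}s_1-b^{\mp1/2}s_2 .
\]
For large $\ell$ and generic $\varphi$, the free motion has collisions $t_\pm$
near the zeros of $L_\pm$. At $t_+$ we have $z_1=z_2$, and at $t_-$ we have
$w_1=w_2$. By winding around the points $s_1=0$ and $s_2=0$ of the line we can
reach each collision with any choice of sheets at the two places. At $t_\pm$
the coordinates $s_i$ are asymptotic to constant multiples of $\ell/L_\pm(v)$.
Below, $L_\pm$ stands for $L_\pm(v)$, regarded as a function of $\varphi$.

Suppose first that $m_1a+m_2b\neq0$. Then $|\nabla L_\pm|^2\neq0$. With
$\Pi=L_+L_-$, Lemma~\ref{lem:elements} gives
\[
M=M_{+-}\sim c\,\Pi^{-1/2},\qquad N_\pm\sim c_\pm\ell^{-1}L_\pm^{-2}.
\]
The elements $\{M,\{M,N_\pm\}\}$ and $\{N_+,N_-\}$ have order $\ell^{-3}$. Their
leading coefficients are non-zero multiples of
\[
\Pi^{-3}(\Pi'/L_+)^2,\qquad \Pi^{-3}(\Pi'/L_-)^2,\qquad \Pi^{-3}.
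\]
Each of $L_\pm$ has a simple zero at a finite complex $\varphi$, where
$\Pi'\neq0$. So these three functions are independent, contrary to
Lemma~\ref{lem:tests}(ii). Hence $m_1=m_2$ and $b=-a$. After a rotation $a=1$,
and we may take $L_\pm$ proportional to $e^{\mp i\varphi}$.

Suppose next that $S$ or $R$ contains a term $z^{1-r}$ with $0<r<1$, and take
the least such $r$. A change of sheet multiplies this term by a root of unity
different from $1$. So $S'+R'\sim cz^{-r}$ for some pair. The inverse series
$z(w)$ have the same least exponent, so the same holds on $w_1=w_2$. By
\eqref{eq:grad} and its analogue there,
\[
N_\pm\sim c_\pm\ell^{-1-r}e^{\pm i\omega\varphi},\qquad \omega=2-r\neq0 .
\]
We use the formula
\[
\{\ell^{A}e^{iB\varphi},\ell^{A'}e^{iB'\varphi}\}
=i(BA'-AB')\,\ell^{A+A'-1}e^{i(B+B')\varphi}.
\]
It gives $Z=\{N_+,N_-\}\sim c\,\ell^{-3-2r}$. The elements
$\{N_\pm,\{N_\pm,Z\}\}$ and $\{N_-,\{N_+,Z\}\}$ then have order $\ell^{-7-4r}$,
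with leading coefficients that are non-zero multiples of
$e^{\pm2i\omega\varphi}$ and $1$. This again contradicts
Lemma~\ref{lem:tests}(ii).

Therefore $S+R$ is bounded for every pair. For a curved pair, (b) and (c) would
make $\rho$ a positive integer. Then \eqref{eq:sol} would give
$u+1\sim cz^{-1/(2\rho)}$, and $S+R\sim c'z^{1-1/(2\rho)}$ would be unbounded.
So every pair is straight, with $u=-1$.
\end{proof}

We can now finish the proof. Choose real places at infinity on $C_1$ and $C_2$,
with slopes $a,b$ and sheets $S,R$.

If $a=b$, then $u\to1$ while $S\to\infty$. By (a) the pair is straight, so
$S-R=c$. Thus $C_1$ is the translate of $C_2$ by $(0,c)$ and, by conjugation,
also by $(\bar c,0)$. The curves are invariant under the translation by
$(\bar c,-c)$, so they are parallel lines.

If $a\neq b$, Lemma~\ref{lem:inf} gives $m_1=m_2$. After a Euclidean motion,
$S\sim z$ and $R=-S$. So $C_2$ is the image of $C_1$ under
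$(z,w)\mapsto(z,-w)$ and, by conjugation, also under $(z,w)\mapsto(-z,w)$. In
particular $C_1=-C_1$. If $C_1$ is a line, then $C_2$ is the perpendicular line
and we are done.

Suppose that $C_1$ is not a line. It is not a circle either, so it has a second
sheet $\tilde S$ at $z=\infty$. We claim that $C_1$ is invariant under a map
\begin{equation}\label{eq:sym}
(z,w)\mapsto(z,\lambda w+w_0),\qquad\lambda\neq0,
\end{equation}
other than the identity. This is clear if the pair $(\tilde S,R)$ is straight,
so let it be curved. Since $R\to\infty$, (a) shows that $u$ tends to $-1$, $0$
or $\infty$. If $u\to-1$, then $\tilde S$ has slope $1$, and
Lemma~\ref{lem:inf} makes the pair straight. In the other two cases
\eqref{eq:sol} and (c) give $\rho=-k/2$ with $k$ odd, and
\[
\tilde S=\const+c\,z^e+\dots,\qquad
e=1-\frac2k\quad\text{or}\quad e=\frac k{k-2}\ \ (k\geq3).
\]
For $k=1$ we have $e=-1$, and $ds_1$ has a simple pole. This is impossible for
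an algebraic arc length. So $k\geq3$, and by passing to the conjugate place if
necessary we find a sheet $\tilde S\sim cz^{1-2/k}$ of $C_1$. Continuation
around $z=\infty$ gives another sheet $\hat S\sim\zeta\tilde S$, where
$\zeta=e^{-4\pi i/k}\neq1$. For the pair $(\hat S,-\tilde S)$ both sheets tend
to infinity, and $u\to-\zeta\notin\{0,-1,\infty\}$. By (a) this pair is
straight, which proves the claim.

The map \eqref{eq:sym} permutes the finitely many sheets of $C_1$, so
$\lambda\neq1$ is a root of unity. Since $C_1=-C_1$, the curve is also
invariant under the same map with $-w_0$ in place of $w_0$. It is not invariant
under a translation, so $w_0=0$. If $\lambda=-1$, then $C_2=C_1$, which is
excluded. Otherwise the sheets $\lambda S$ and $R$ have slopes $\lambda$ and
$-1$, which are neither equal nor opposite. This contradicts
Lemma~\ref{lem:inf}, and Theorem~\ref{thm:main} is proved. \qed

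\begin{thebibliography}{99}
\bibitem{Arribas} M.~Arribas, A.~Elipe, A.~Riaguas, Non-integrability of
anisotropic quasi-homogeneous Hamiltonian systems, \emph{Mech. Res. Commun.} 30
(2003), 209--216.
\bibitem{BM} M.~Bialy, A.~E.~Mironov, Angular billiard and algebraic Birkhoff
conjecture, \emph{Adv. Math.} 313 (2017), 102--126.
\bibitem{Chebyshev} P.~L.~Chebyshev, Sur l'int\'egration des diff\'erentielles
irrationnelles, \emph{J. Math. Pures Appl.} 18 (1853), 87--111.
\bibitem{CombotAlg} T.~Combot, A note on algebraic potentials and Morales--Ramis
theory, arXiv:1209.4747.
\bibitem{Combot} T.~Combot, Integrability and non integrability of some $n$ body
problems, arXiv:1509.08233.
\bibitem{Ghys} \'E.~Ghys, Sur les groupes engendr\'es par des diff\'eomorphismes
proches de l'identit\'e, \emph{Bol. Soc. Brasil. Mat.} 24 (1993), 137--178.
\bibitem{Gutzwiller} M.~C.~Gutzwiller, \emph{Chaos in Classical and Quantum
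Mechanics}, Springer, 1990.
\bibitem{MPC} A.~J.~Maciejewski, M.~Przybylska, T.~Combot, Non-integrability of
the $n$-body problem, arXiv:2502.01426.
\bibitem{Morales} J.~J.~Morales-Ruiz, \emph{Differential Galois Theory and
Non-Integrability of Hamiltonian Systems}, Birkh\"auser, 1999.
\bibitem{Ribon} J.~Rib\'on, Recurrent orbits of subgroups of local complex
analytic diffeomorphisms, arXiv:1509.01153.
\bibitem{SP} W.~Szumi\'nski, M.~Przybylska, Constrained $N$-body problems,
arXiv:1606.03204.
\bibitem{Yagasaki} K.~Yagasaki, Nonintegrability of nearly integrable dynamical
systems near resonant periodic orbits, arXiv:2106.04930.
\bibitem{Ziglin} S.~L.~Ziglin, Self-intersection of the complex separatrices and
the nonexistence of the integrals in the Hamiltonian systems with one-and-half
degrees of freedom, \emph{J. Appl. Math. Mech.} 45 (1981), 411--413.
\end{thebibliography}

\end{document}
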